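\documentclass[12pt]{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prb}{Problem}

\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[The regular heptagon is locally pessimal]{A short proof that the regular heptagon is locally pessimal}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The regular heptagon is conjectured to have the lowest double-lattice packing density of any convex shape in the plane. Kallus proved that it is a local minimum, strict up to affine equivalence. We give a short proof of this theorem that can be checked by hand. Nearby heptagons are handled by one identity and a finite Fourier expansion, and all other nearby shapes are reduced to heptagons by the trapezoid rule.
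\end{abstract}

\maketitle

\section{Introduction}

A \emph{domain} is a compact convex subset of the plane with interior points. We write $A(K)$ for the area of a domain $K$, and we measure the distance between domains by the Hausdorff metric. A \emph{double lattice} is a group generated by a lattice of translations together with one point reflection. When the images of $K$ under such a group have disjoint interiors, they form a double-lattice packing. The largest fraction of the plane that such a packing can cover is denoted $\delta_{L^*}(K)$. It is an affine invariant of $K$.

\begin{prb}\label{prb}Which domains minimize $\delta_{L^*}$?\end{prb}

More is known about the same question for lattice packings. There the worst domains are the triangles, by a theorem of F\'ary \cite{Fary}. Among centrally symmetric domains, Reinhardt proposed a smoothed octagon \cite{Reinhardt}. Nazarov showed it to be a local minimum \cite{Nazarov}, and proofs that it is the global minimum have recently been announced (see Ref.~\cite{Xue} and the references there).

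For double lattices, G.~Kuperberg and W.~Kuperberg proved that $\delta_{L^*}\ge\sqrt3/2$ and found the value $0.8926\ldots$ for the regular heptagon \cite{KK}. Kallus conjectured that this heptagon solves Problem \ref{prb}, and proved that it is a local minimum \cite[Theorem 2]{Kallus}. His proof first treats nearby heptagons, using an explicit $14\times14$ Hessian with entries in a number field. It then passes to general domains through a system of $49$ linear inequalities in $42$ further variables.

In this paper we prove the same theorem without either computation. The outline remains that of Kallus: we test seven inscribed parallelograms, go to second order on the two-dimensional space where the first order gives nothing, and use concavity to control the parts of the domain outside an inscribed heptagon. The simplification has two sources. First, we write the area of a parallelogram in a form whose second variation splits into three parts, none of which has the wrong sign. Second, we choose the inscribed heptagon so that each of the seven caps enters through one and the same inequality for a concave function.

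Our use of the finite Fourier series of a polygon is classical \cite{Schoenberg}, and it is a standard way to study second variations at regular polygons (see, for example, Ref.~\cite{Bogosel}). Ref.~\cite{Kallus} also contains an independent result on the three-dimensional ball, which we do not treat.

\section{The regular heptagon}

Identify the plane with $\mathbb{C}$ and put $[x,y]=\im(\bar xy)$. Let $\theta=2\pi/7$, $\omega=\cos\theta+i\sin\theta$, and $\mu=2\cos\theta$. Indices of vertices and edges are taken modulo $7$. Let $M$ be the regular heptagon centered at the origin whose edge vectors are $\omega^j$.

\begin{thm}[Kallus]\label{main}
There is an $\eps>0$ such that every domain $K$ with $(1-\eps)M\subseteq K\subseteq(1+\eps)M$ satisfies $\delta_{L^*}(K)\ge\delta_{L^*}(M)$, and equality holds only if $K$ is an affine image of $M$.
\end{thm}

An \emph{affine diameter} of $K$ is a longest chord in a given direction $d$. Two chords parallel to it and half as long, one on either side, span a \emph{half-length parallelogram}. Let $F(K,d)$ be twice the area of this parallelogram. The only result we quote is the formula of the Kuperbergs and Mount \cite{KK,Mount} (see also Ref.~\cite[Section 2.2]{KalKus}), valid for every domain:
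\begin{equation}\label{kk}
\delta_{L^*}(K)=\frac{A(K)}{\min_d F(K,d)}\text.
\end{equation}

We begin by computing $F$ for a heptagon $H$ close to $M$. Let its vertices be $z_j$ and its edge vectors $e_j=z_{j+1}-z_j$, labeled so that $e_j$ is close to $\omega^j$. For $|\tau|\le\tfrac12$, the vector
$$d=z_4-\tfrac12(z_0+z_1)+\tau e_0=\tfrac12\sum_{j=1}^3(e_j-e_{-j})+\tau e_0$$
joins the edge $z_0z_1$ to the opposite vertex $z_4$. This chord ends on two parallel support lines, so it is an affine diameter. Put $\gamma=[e_1,e_2]$ and $\gamma'=[e_{-2},e_{-1}]$, and define real numbers $s,t,s',t'$ by
$$\tfrac12d=te_1+se_2=-t'e_{-1}-s'e_{-2}\text.$$
Then
\begin{equation}\label{cramer}
\begin{aligned}
[e_1,d]&=2s\gamma\text,&[e_2,d]&=-2t\gamma\text,\\
[e_{-1},d]&=2s'\gamma'\text,\qquad&[e_{-2},d]&=-2t'\gamma'\text.
\end{aligned}
\end{equation}
As long as $s,t,s',t'\in[0,1]$, the half-length chords run from $z_2-te_1$ to $z_2+se_2$ and from $z_{-1}+t'e_{-1}$ to $z_{-1}-s'e_{-2}$ (see Figure \ref{fig}). Therefore
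\begin{equation}\label{F1}
\begin{aligned}
F(H,d)&=[(z_2-te_1)-(z_{-1}+t'e_{-1}),d]\\
&=[z_2-z_{-1},d]-2st\gamma-2s't'\gamma'\text.
\end{aligned}
\end{equation}

\begin{figure}
\begin{center}
\begin{tikzpicture}[scale=2]
\fill[gray!25] (-0.9291,0.5381) rectangle (0.9291,1.6334);
\draw (-0.9291,0.5381) rectangle (0.9291,1.6334);
\draw[thick] (-0.5,0) node[below left]{$z_0$} -- (0.5,0) node[below right]{$z_1$}
 -- (1.1235,0.7818) node[right]{$z_2$} -- (0.9010,1.7568) node[above right]{$z_3$}
 -- (0,2.1906) node[above]{$z_4$} -- (-0.9010,1.7568) node[above left]{$z_{-2}$}
 -- (-1.1235,0.7818) node[left]{$z_{-1}$} -- cycle;
\draw[->,thick] (0,0) -- (0,2.1906);
\node[right] at (0,1.1) {$d$};
\node[below] at (0,0) {$e_0$};
\node at (0.95,0.27) {$e_1$};
\node at (1.2,1.3) {$e_2$};
\node at (-0.98,0.25) {$e_{-1}$};
\node at (-1.25,1.3) {$e_{-2}$};
\end{tikzpicture}
\end{center}
\caption{\label{fig}The affine diameter $d$ and its half-length parallelogram for $H=M$ and $\tau=0$.}
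\end{figure}

In $M$ we have $e_{j-1}+e_{j+1}=\mu e_j$. For $H=M$ and $\tau=0$ this gives $d=\tfrac12e_0+e_1+e_2+e_3=\tfrac\mu2e_1+(\mu+\tfrac12)e_2$, so $t=t'=t_0$ and $s=s'=s_0$, where
$$t_0=\frac{\mu}{4}=0.3117\ldots\text,\qquad s_0=\frac{2\mu+1}{4}=0.8734\ldots\text.$$
Returning to a general $H$, put $w=e_0+(1-t_0)(e_1+e_{-1})+s_0(e_2+e_{-2})$. By \eqref{cramer}, the right side of \eqref{F1} is identically equal to
\begin{equation}\label{F2}
[w,d]+2s_0t_0(\gamma+\gamma')-2\gamma(s-s_0)(t-t_0)-2\gamma'(s'-s_0)(t'-t_0)\text.
\end{equation}
Let $F_0$ be its value for $H=M$ and $\tau=0$, and let $\kappa=F_0/A(M)$. The first lemma is known \cite{KK}, and we include a proof for completeness.

\begin{lem}\label{lemM}$\delta_{L^*}(M)=1/\kappa$.\end{lem}

\begin{proof}
Every direction is that of a chord from a vertex of $M$ to the opposite edge. By symmetry and \eqref{kk}, it suffices to show that $F(M,d)\ge F_0$ for $-\tfrac12\le\tau\le0$. Since $e_0=\mu e_1-e_2=\mu e_{-1}-e_{-2}$, we have
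$$t-t_0=t_0-t'=\mu\tau/2\text,\qquad s_0-s=s'-s_0=\tau/2\text.$$
Also $[w,e_0]=0$, so \eqref{F2} equals $F_0+\mu\gamma\tau^2$. The numbers $t,t',s'$ stay in $[0,1]$, so we are done if $s\le1$.

If $s>1$, put $x=(s-1)/\mu$. Then $\tfrac12d=(t+x)e_1+e_2+xe_3$, and the first half-length chord starts at $z_2-(t+x)e_1$. This lowers $F$ by $x[e_1,d]=2\gamma s(s-1)/\mu$. From $s_0<\tfrac78$ we get $s<\tfrac98$ and $2(s-1)<|\tau|-\tfrac14\le\tau^2$. As $\mu^2>\tfrac98$, the loss is less than $\mu\gamma\tau^2$.
\end{proof}

Now expand the edges of $H$ as $e_j=\sum_{k=1}^6c_k\omega^{jk}$; there is no constant term because the edges sum to zero. Applying the inverse of the real-linear map $z\mapsto c_1z+c_6\bar z$, which is close to the identity, we can arrange that
$$c_1=1\text,\qquad c_6=0\text.$$
We call such a heptagon \emph{normalized}. Up to translation it is determined by $c=(c_2,c_3,c_4,c_5)\in\mathbb{C}^4$, and $c=0$ gives $M$. All sums over $k$ or $l$ below run from $1$ to $5$ unless marked otherwise. Up to translation the vertices are $z_j=\sum c_k\omega^{jk}/(\omega^k-1)$, so
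$$A(H)=\tfrac12\sum_j[z_j,z_{j+1}]=\tfrac74\sum|c_k|^2\cot(k\pi/7)\text.$$

We choose the tilt of $d$ to be $\tau=-\tfrac95\im c_4$, and define
$$\Phi(c)=F(H,d)-\kappa A(H)\text.$$
This function is real-analytic near $0$, and $\Phi(0)=0$. Replacing $e_j$ by $\omega^{-m}e_{j+m}$ relabels and rotates $H$. It replaces $c$ by $R^mc$, where $(Rc)_k=\omega^{k-1}c_k$. Our rule therefore selects seven directions $d_0=d,d_1,\ldots,d_6$ in $H$, with
$$F(H,d_m)-\kappa A(H)=\Phi(R^mc)\text.$$

To express $\Phi$ in terms of $c$, put
\begin{align*}
h_k&=\sin k\theta+\sin2k\theta+\sin3k\theta\text,\\
w_k&=1+2(1-t_0)\cos k\theta+2s_0\cos2k\theta\text,\\
r_k&=\tfrac i2h_k-t_0\omega^k-s_0\omega^{2k}\text.
\end{align*}
Then $r_1=0$, and substitution gives
$$d=\sum ih_kc_k+\tau e_0\text,\qquad w=\sum w_kc_k\text,$$
$$\gamma+\gamma'=2\sum_{k,l}\sin\bigl((2l-k)\theta\bigr)\re(\bar c_kc_l)\text,$$
\begin{equation}\label{st}
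\begin{aligned}
(t-t_0)e_1+(s-s_0)e_2&=\textstyle\sum r_kc_k+\tfrac12\tau e_0\text,\\
(t'-t_0)e_{-1}+(s'-s_0)e_{-2}&=\textstyle\sum\bar r_kc_k-\tfrac12\tau e_0\text.
\end{aligned}
\end{equation}
With $b_{kl}=w_kh_l+4s_0t_0\sin((2l-k)\theta)$ and $a_k=\tfrac74\kappa\cot(k\pi/7)$, formula \eqref{F2} becomes $\Phi=\Phi_1+\Phi_2+\Phi_3$, where
\begin{align*}
\Phi_1&=\sum_{k,l}b_{kl}\re(\bar c_kc_l)-\sum a_k|c_k|^2\text,\\
\Phi_2&=\tau[w,e_0]=\tau\sum(w_1-w_k)\im c_k+O(|c|^3)\text,\\
\Phi_3&=-2\gamma(s-s_0)(t-t_0)-2\gamma'(s'-s_0)(t'-t_0)\text.
\end{align*}
In particular, $F_0=b_{11}$ and $\kappa=1.1202\ldots=1/0.8926\ldots$. Table \ref{tab} lists the values we need. Each inequality that we draw from it holds with room to spare for the rounding.

\begin{table}
\begin{center}\small
\begin{tabular}{c|ccccc}
$k$&$1$&$2$&$3$&$4$&$5$\\\hline
$h_k$&$2.191$&$-0.241$&$0.627$&$-0.627$&$0.241$\\
$w_k$&$1.470$&$-0.880$&$0.849$&$0.849$&$-0.880$\\
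$\ell_k=b_{1k}+b_{k1}$&&$-1.810$&$0.868$&$-0.123$&$-0.985$\\
$b_{kk}-a_k$&&&&$-0.557$&$0.289$\\
$r_k$&&&&$-0.264-0.861i$&$0.856+0.045i$
\end{tabular}
\end{center}
\caption{\label{tab}Coefficients of $\Phi$, rounded to three decimals.}
\end{table}

The case $C=0$ of the next lemma proves the theorem for heptagons. The extra term is what will let us pass to other domains.

\begin{lem}\label{lemhept}
Fix $C\ge0$. For all sufficiently small $c\ne0$,
$$\min_m\Phi(R^mc)+C\sum_m\Phi(R^mc)<0\text.$$
\end{lem}

\begin{proof}
Write $\Phi=L+Q+O(|c|^3)$, with $L$ real-linear and $Q$ quadratic. Both $\Phi_2$ and, by \eqref{st}, $\Phi_3$ are $O(|c|^2)$. Hence $L(c)=\sum_{k=2}^5\ell_k\re c_k$, and
$$L(R^mc)=\re\bigl(\ell_2c_2\omega^m+\ell_3c_3\omega^{2m}+(\ell_4c_4+\ell_5\bar c_5)\omega^{3m}\bigr)\text.$$
These seven numbers sum to zero. They all vanish exactly when $c_2=c_3=0$ and $c_5=-\rho\bar c_4$, where $\rho=\ell_4/\ell_5=0.125\ldots$. These conditions define the real plane $N$ spanned by
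$$u=(0,0,1,-\rho)\quad\text{and}\quad v=(0,0,i,i\rho)\text.$$
On $N$ the map $R$ is a rotation of order seven, so
\begin{equation}\label{trace}
\sum_mQ(R^mc)=\tfrac72|c_4|^2\bigl(Q(u)+Q(v)\bigr)\qquad(c\in N)\text.
\end{equation}

We claim that $Q(u)+Q(v)<0$, and we check the three contributions separately. In $\Phi_1$, the terms in $\re(\bar c_4c_5)$ cancel between $u$ and $v$, leaving
$$2(b_{44}-a_4)+2\rho^2(b_{55}-a_5)<0\text.$$
The contribution of $\Phi_2$ is zero at $u$, and at $v$ it is
$$-\tfrac95\bigl((w_1-w_4)+\rho(w_1-w_5)\bigr)<0\text.$$
For $\Phi_3$, let a dot denote the derivative at $c=0$ along $u$ or $v$. By \eqref{st}, the number $r=\dot t\omega+\dot s\omega^2$ is, to two decimals,
\begin{align*}
r_4-\rho r_5&\approx-0.37-0.87i&&\text{along }u\text,\\
i(r_4+\rho r_5)-\tfrac9{10}&\approx-0.04-0.16i&&\text{along }v\text.
\end{align*}
In both cases the argument of $-r$ lies between $\pi/3$ and $\pi/2$, hence between $\theta$ and $2\theta$. So $\dot s$ and $\dot t$ are both negative. The second line of \eqref{st} shows that $\dot t'\bar\omega+\dot s'\bar\omega^2$ equals $\bar r$ along $u$ and $-\bar r$ along $v$. Thus $\dot s'\dot t'=\dot s\dot t>0$, and $\Phi_3$ contributes negatively at both vectors. This proves the claim.

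Now suppose that the lemma fails along a sequence $c\to0$, $c\neq0$. We may assume that $c/|c|$ tends to a unit vector $\xi$. Since $\sum_m\Phi(R^mc)=O(|c|^2)$, dividing the failed inequality by $|c|$ gives $L(R^m\xi)\ge0$ for all $m$. These numbers sum to zero, so they vanish and $\xi\in N$. A minimum is at most the mean, so the failed inequality also gives $\sum_m\Phi(R^mc)\ge0$. Dividing by $|c|^2$, we obtain $\sum_mQ(R^m\xi)\ge0$, contrary to \eqref{trace} and the claim.
\end{proof}

We turn to an arbitrary domain $K$ near $M$. All limits below are taken as $K\to M$.

\begin{lem}\label{leminsc}
Every domain $K$ close enough to $M$ has an inscribed heptagon $H$ such that, for each $j$, the line through $z_{j+4}$ parallel to $e_j$ supports $K$. We can choose $H$ so that $H\to M$.
\end{lem}

\begin{proof}
Fix small closed discs $U_j$ centered at the vertices of $M$. If they are small enough, then for all choices of $z_j\in U_j$ the linear function $[e_j,\cdot\,]$ attains its maximum over $M$ only at the center of $U_{j+4}$. By compactness, its maximizers over $K$ tend to that center, uniformly in the choices. In particular they lie in $U_{j+4}$ once $K$ is close to $M$.

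Choose $z_j\in K\cap U_j$ to maximize $\sum_n[z_n,z_{n+3}]$. The terms containing $z_{j+4}$ add up to $[e_j,z_{j+4}]$. So $z_{j+4}$ maximizes $[e_j,\cdot\,]$ over $K\cap U_{j+4}$, and hence over $K$.
\end{proof}

An affine map preserves the support property and the value of $\delta_{L^*}$. After applying one that tends to the identity, we may assume that $H$ is normalized.

For $0\le x\le1$, let $g_j(x)$ be $|e_j|$ times the distance by which $K$ extends beyond the point $z_j+xe_j$ along the outer normal of that edge. The functions $g_j$ are concave and nonnegative. The regions they describe do not overlap, so
\begin{equation}\label{eta}
\eta:=\sum_j\int_0^1g_j\le A(K)-A(H)\text,
\end{equation}
and $\eta=0$ only if $K=H$. By concavity, $g_j\le2\eta$, and $g_j$ has Lipschitz constant $O(\eta)$ on $[0.1,0.9]$.

\begin{lem}\label{lemcap}
If $K$ is close enough to $M$, then each of the seven differences $F(K,d_m)-F(H,d_m)$ is at most $7.5\,\eta$, and so is their sum.
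\end{lem}

\begin{proof}
Consider $d=d_0$. Let an affine diameter of $K$ in this direction have vector $(1+\lambda)d$, where $\lambda\ge0$. The affine diameter and the parallelogram in Figure \ref{fig} are unique for their direction, so those of $K$ converge to them. Thus the lower end of the diameter and the four vertices of the parallelogram lie on the graphs of $g_0,g_1,g_2,g_{-2},g_{-1}$. By the Lipschitz bound, the values $y_0,y_1,y_2,y_{-2},y_{-1}$ of these functions at the five points are, up to $o(\eta)$,
$$g_0(\tfrac12)\text,\quad g_1(1-t_0)\text,\quad g_2(s_0)\text,\quad g_{-2}(1-s_0)\text,\quad g_{-1}(t_0)\text.$$

By Lemma \ref{leminsc}, the upper end of the diameter does not pass the line through $z_4$ parallel to $e_0$. Hence $\lambda[e_0,d]\le y_0$, where $[e_0,d]\to h_1$. The vertices of the parallelogram lie on the lines $[z-z_j,e_j]=y_j$, $j=\pm1,\pm2$. These lines meet in pairs at the points
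$$z_2+\frac{y_2e_1-y_1e_2}{\gamma}\quad\text{and}\quad z_{-1}+\frac{y_{-1}e_{-2}-y_{-2}e_{-1}}{\gamma'}\text.$$
Repeating the computation \eqref{F1} with these points in place of $z_2$ and $z_{-1}$, and with $(1+\lambda)d$ in place of $d$, gives
\begin{align*}
F(K,d)={}&(1+\lambda)\bigl([z_2-z_{-1},d]+2ty_1+2sy_2+2t'y_{-1}+2s'y_{-2}\bigr)\\
&-(1+\lambda)^2(2st\gamma+2s't'\gamma')\text.
\end{align*}
Here $\lambda$ and the $y_j$ are $O(\eta)$. The coefficient of $\lambda$ tends to the value of $[z_2-z_{-1},d]-8s_0t_0\gamma$ at $M$, which by \eqref{cramer} is $[w,d]=w_1h_1>0$. Therefore
\begin{align*}
F(K,d)-F(H,d)\le{}&w_1g_0(\tfrac12)+2t_0\bigl(g_1(1-t_0)+g_{-1}(t_0)\bigr)\\
&+2s_0\bigl(g_2(s_0)+g_{-2}(1-s_0)\bigr)+o(\eta)\text.
\end{align*}

The same bound holds for $d_m$, with the indices of the $g_j$ shifted by $m$. Add the seven bounds. By concavity, $g(t_0)+g(1-t_0)\le2g(\tfrac12)$ for each $g=g_j$, so the total contribution of $g$ is at most
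$$(w_1+4t_0)\,g(\tfrac12)+2s_0\bigl(g(s_0)+g(1-s_0)\bigr)\text.$$
On the other hand, the trapezoid rule with nodes $0,1-s_0,\tfrac12,s_0,1$ underestimates the integral of a concave function, so
$$\int_0^1g\ge(s_0-\tfrac12)\,g(\tfrac12)+\tfrac14\bigl(g(s_0)+g(1-s_0)\bigr)\text.$$
Since $w_1+4t_0<7.3\,(s_0-\tfrac12)$ and $2s_0<7.3/4$, the seven bounds add up to at most $7.3\,\eta+o(\eta)$. All their main terms are nonnegative, so each single bound is also at most $7.3\,\eta+o(\eta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $K$ be close to $M$, with $H$ inscribed and normalized as above, and suppose that $\delta_{L^*}(K)\le\delta_{L^*}(M)$. By \eqref{kk}, Lemma \ref{lemM}, and \eqref{eta}, we have $F(K,d_m)\ge\kappa A(K)\ge\kappa A(H)+\kappa\eta$ for every $m$. That is,
$$\Phi(R^mc)\ge\kappa\eta-\bigl(F(K,d_m)-F(H,d_m)\bigr)\text.$$
As $7\kappa>7.84$, Lemma \ref{lemcap} gives
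$$\min_m\Phi(R^mc)\ge-8\eta\qquad\text{and}\qquad\sum_m\Phi(R^mc)\ge\eta/3\text.$$
Lemma \ref{lemhept} with $C=24$ now forces $c=0$. The second inequality then gives $\eta=0$. So $K=H$ is a translate of $M$, and the original domain is an affine image of $M$.
\end{proof}

\section{Discussion}

The proof shows that a domain can leave the regular heptagon in three ways. Growing caps raises the density to first order, because $7\kappa>7.3$. Moving the vertices transversally to the plane $N$ improves one of the seven packings, also to first order. Moving them within $N$ improves the seven packings on average, to second order. The tilt $\tau$ is essential in the last case, since $Q(u)+Q(v)$ would be positive with $\tau=0$. The coefficient $\tfrac95$ is merely a convenient value that gives $\dot s$ and $\dot t$ the same sign along $v$.

Two questions raised in Ref.~\cite{Kallus} are untouched by our argument and, to our knowledge, remain open:

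\begin{itemize}
\item Is $M$ a global minimum of $\delta_{L^*}$? Our proof uses compactness and does not even give an explicit value of $\eps$.

\item Is the best double-lattice packing of $M$ the densest of all its packings by congruent copies? If so, Theorem \ref{main} makes $M$ a local minimum of the unrestricted packing density as well. Kallus and Kusner showed that this packing is locally optimal among all packings \cite{KalKus}.
\end{itemize}

\begin{thebibliography}{10}

\bibitem{Bogosel}
B.~Bogosel, \emph{Computer-assisted local maximality of regular polygons for torsional rigidity}, preprint (2026), arXiv:2609.14785.

\bibitem{Fary}
I.~F\'ary, \emph{Sur la densit\'e des r\'eseaux de domaines convexes}, Bull. Soc. Math. France \textbf{78} (1950), 152--161.

\bibitem{Kallus}
Y.~Kallus, \emph{Pessimal packing shapes}, Geom. Topol. \textbf{19} (2015), 343--363. Numbering follows arXiv:1305.0289.

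\bibitem{KalKus}
Y.~Kallus and W.~Kusner, \emph{The local optimality of the double lattice packing}, Discrete Comput. Geom. \textbf{56} (2016), 449--471, arXiv:1509.02241.

\bibitem{KK}
G.~Kuperberg and W.~Kuperberg, \emph{Double-lattice packings of convex bodies in the plane}, Discrete Comput. Geom. \textbf{5} (1990), 389--397.

\bibitem{Mount}
D.~M. Mount, \emph{The densest double-lattice packing of a convex polygon}, Discrete and Computational Geometry: Papers from the DIMACS Special Year, DIMACS Ser., vol.~6, Amer. Math. Soc., 1991, pp.~245--262.

\bibitem{Nazarov}
F.~L. Nazarov, \emph{On the Reinhardt problem of lattice packings of convex regions: local extremality of the Reinhardt octagon}, J. Soviet Math. \textbf{43} (1988), 2687--2693.

\bibitem{Reinhardt}
K.~Reinhardt, \emph{\"Uber die dichteste gitterf\"ormige Lagerung kongruenter Bereiche in der Ebene und eine besondere Art konvexer Kurven}, Abh. Math. Sem. Univ. Hamburg \textbf{10} (1934), 216--230.

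\bibitem{Schoenberg}
I.~J. Schoenberg, \emph{The finite Fourier series and elementary geometry}, Amer. Math. Monthly \textbf{57} (1950), 390--404.

\bibitem{Xue}
F.~Xue, \emph{A proof of the Reinhardt conjecture}, preprint (2026), arXiv:2611.21470.

\end{thebibliography}

\end{document}
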